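\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,stmaryrd,geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\Z}{\mathbb Z}
\newcommand{\bs}{\boldsymbol\sigma}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\emb}{\operatorname{emb}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\dtv}{d_{\mathrm{TV}}}

\title{Necessary and sufficient conditions for the universality of words in conjugation invariant random permutations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
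Kammoun and Ma\"ida proved that the short cycles of a word in conjugation invariant random permutations have a universal limit law when the permutations have few short cycles. They also observed that their assumptions are not optimal in general. We find the exact conditions, for every word. For arbitrary conjugacy classes, universality is equivalent to three conditions on explicit polynomials in the cycle counts. When each syllable of the word has $o(n)$ fixed points, only two obstructions remain, one indexed by trees and one by the symmetries of the word. When each syllable has at most $n^{1-\varepsilon}$ fixed points, finitely many conditions suffice, and universality of the short cycles is equivalent to universality of the whole permutation in total variation, given its sign. Neither of these two ranges can be enlarged.
\end{abstract}

\section{Introduction and statement of the results}

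This paper determines when a word in conjugation invariant random permutations has the same short cycles as a word in uniform permutations.

For $\sigma\in\mathfrak S_n$, let $\#_\ell\sigma$ be its number of cycles of length $\ell$, and put $\tr\sigma=\#_1\sigma/n$. Let $\rho_n$ be uniform on $\mathfrak S_n$, and let $\xi_1,\xi_2,\dots$ be independent Poisson variables with $\E\xi_\ell=1/\ell$. The reference result is the following.

\begin{theorem}[\cite{AT}]\label{th:AT}
If $L=o(n)$, the total variation distance between $(\#_\ell\rho_n)_{\ell\le L}$ and $(\xi_\ell)_{\ell\le L}$ tends to $0$.
\end{theorem}

Throughout the paper, $w=\Omega^d$ is a fixed word in the letters $x_1,\dots,x_k$, all of which occur. Here $d\ge1$, the word $\Omega$ is not a power, and
\[
\Omega=x_{\alpha_m}^{\beta_m}\cdots x_{\alpha_1}^{\beta_1},\qquad m\ge2,\qquad \beta_i\ne0\ \text{ and }\ \alpha_{i+1}\neq\alpha_i\ \text{ for all } i\in\Z/m\Z .
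\]
Up to conjugation, this covers every word that is not a power of one letter. The factors $x_{\alpha_i}^{\beta_i}$ are the \emph{syllables}. When the letters are replaced by independent uniform permutations, the short cycles of $w$ behave like those of $\rho_n^d$ \cite{Ni,LP}. We give this property a name.

\begin{definition}
A random tuple $\bs=(\sigma_1,\dots,\sigma_k)\in\mathfrak S_n^k$ is \emph{conjugation invariant} if, given their cycle types, the $\sigma_j$ are independent and uniform in their conjugacy classes. A sequence of such tuples is
\begin{itemize}
\item \emph{universal for $w$} if, for every $d'$, the vector $(\#_\ell w(\bs))_{\ell\le d'}$ has the same limit law as $(\#_\ell\rho_n^d)_{\ell\le d'}$;
\item \emph{conditionally universal} if, for every $d'$, the conditional law of $(\#_\ell\Omega(\bs))_{\ell\le d'}$ given the cycle types converges in probability to the law of $(\xi_\ell)_{\ell\le d'}$.
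\end{itemize}
\end{definition}

We omit the index $n$, and $\bs$ is always conjugation invariant. The second property implies the first for every $d$. The two coincide when $d=1$ and the cycle types are deterministic. Our starting point is a theorem of Kammoun and Ma\"ida.

\begin{theorem}[\cite{KM22}]\label{th:KM}
Let the $\sigma_j$ be independent. Suppose that, for every $j$ and all exponents $\beta,\beta'$ of syllables of $x_j$, we have in probability
\[
\#_c\sigma_j=o(\sqrt n)\ \text{ if } c\mid\beta,\qquad \#_c\sigma_j=o(n)\ \text{ if } c\le|\beta|\text{ or }c=|\beta|+|\beta'| .
\]
Then $\bs$ is universal for $w$. If these estimates hold in every $L^p$, $p<\infty$, the joint moments converge as well.
\end{theorem}

As noted in \cite[Section 5]{KM22}, these assumptions are not optimal in general. The exact conditions are expressed through the following graphs.

\begin{itemize}
\item A \emph{pattern} is a finite directed graph without isolated vertices, with edges labelled by $\Z/m\Z$, in which each vertex has at most one incoming and one outgoing edge of each label. Loops and multiple edges are allowed. An edge labelled $i$ has \emph{colour} $\alpha_i$.
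\item A \emph{circuit of length $\ell$} is a pattern whose edges form one closed trail, with labels $1,\dots,m$ repeated $\ell$ times. It is \emph{rooted} if one edge labelled $1$ is distinguished. We write $\mathcal R_\ell$ for the finite set of rooted circuits of length $\ell$, up to isomorphism.
\item A \emph{block} of a pattern $\Gamma$ is a connected component of the graph formed by the edges of one colour. The \emph{incidence graph} of $\Gamma$ is the bipartite graph joining each vertex to the blocks that contain it. Its number of vertices minus its number of edges is denoted by $\chi(\Gamma)$. A \emph{cactus} is a circuit whose incidence graph is a tree, that is, a circuit with $\chi=1$.
\item For a block $B$ of colour $j$, let $\mathcal C(B)$ be the set of $c\ge1$ for which the vertices of $B$ can be placed injectively in $\Z/c\Z$ so that each edge labelled $i$ is a translation by $\beta_i$. We set
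\[
p(B)=\frac1n\sum_{c\in\mathcal C(B)}c\,\#_c\sigma_j,\qquad W(\Gamma)=n^{\chi(\Gamma)}\prod_{B\text{ block of }\Gamma}p(B).
\]
\end{itemize}
The set $\mathcal C(B)$ is cofinite if $B$ can be placed in $\Z$ in the same way, and it is finite otherwise. So the \emph{weight} $W(\Gamma)$ is a polynomial in finitely many cycle counts.

For example, take $\Omega=x_2^{-1}x_1^{-1}x_2x_1$. Draw a loop labelled $1$ at $u$, an edge labelled $2$ from $u$ to $v$, a loop labelled $3$ at $v$, and an edge labelled $4$ from $v$ to $u$. This is a cactus, of weight
\begin{equation}\label{eq:comm}
n\,(\tr\sigma_1)^2(1-\tr\sigma_2).
\end{equation}

Our first result makes no assumption on the cycle types.

\begin{theorem}\label{th:general}
The sequence $\bs$ is conditionally universal if and only if the following convergences hold in probability:
\begin{itemize}
\item[\rm(U1)] $\sum_{\Gamma\in\mathcal R_\ell}W(\Gamma)\to1$ for every $\ell\ge1$;
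\item[\rm(U2)] $W(\Gamma)\to0$ for every connected pattern $\Gamma$ that is the union of two distinct circuits;
\item[\rm(U3)] $W(\Gamma)/(1+np(B))\to0$ for every cactus $\Gamma$ and every block $B$ of $\Gamma$.
\end{itemize}
\end{theorem}

The criterion becomes simpler when no syllable fixes a positive proportion of the points. A \emph{symmetry} of $\Omega$ is a pair $(\omega,h)\in\{\pm1\}\times\Z/m\Z$, other than $(1,0)$, such that $\alpha_{\omega i+h}=\alpha_i$ for all $i$. Put
\[
\eta=\max_i\tr\big(\sigma_{\alpha_i}^{\beta_i}\big),\qquad
\Theta_{\omega,h}=\prod_{i=1}^m\tr\big(\sigma_{\alpha_i}^{\beta_i-\omega\beta_{\omega i+h}}\big),\qquad
\Theta=\sum_{(\omega,h)\text{ symmetry}}\Theta_{\omega,h}.
\]

\begin{theorem}\label{th:short}
Assume that $\eta\to0$ in probability. The following are equivalent:
\begin{itemize}
\item[\rm(a)] $\bs$ is universal for $w$;
\item[\rm(b)] $\bs$ is conditionally universal;
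\item[\rm(c)] in probability, $\Theta\to0$ and $W(\Gamma)\to0$ for every cactus $\Gamma$.
\end{itemize}
If they hold and the weight of each cactus is bounded in every $L^p$, $p<\infty$, then the joint moments converge in {\rm(a)}.
\end{theorem}

Under a polynomial bound on $\eta$, the criterion is finite and it governs the cycles of all lengths. Let $\rho_n^*$ be a permutation whose sign has the law of the sign of $\Omega(\bs)$, and which is uniform given its sign.

\begin{theorem}\label{th:tv}
Assume that $\PP(\eta\le n^{-\varepsilon})\to1$ for some $\varepsilon\in(0,1)$. There is an integer $\ell_0$, depending only on $\Omega$ and $\varepsilon$, such that {\rm(a), (b)} and {\rm(c)} are also equivalent to each of the following:
\begin{itemize}
\item[\rm(d)] in probability, $\Theta\to0$ and $W(\Gamma)\to0$ for the finitely many cacti of length at most $\ell_0$;
\item[\rm(e)] $\dtv\big(w(\bs),(\rho_n^*)^d\big)\to0$.
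\end{itemize}
\end{theorem}

We can now identify the exponent that should replace the $1/2$ of Theorem \ref{th:KM}. Among the cacti all of whose sets $\mathcal C(B)$ are nonempty, let $t(\Omega)$ be the least number of blocks for which $\mathcal C(B)$ is finite.

\begin{corollary}\label{cor}
\begin{enumerate}
\item The assumptions of Theorem \ref{th:KM} imply {\rm(e)}.
\item If $\#_c\sigma_j=o(n^{1-1/t(\Omega)})$ in probability for all fixed $j$ and $c$, then {\rm(e)} holds. With $O$ in place of $o$, even {\rm(a)} can fail.
\item We have $2\le t(\Omega)\le k$, and $t(\Omega)=k$ if every letter has nonzero total exponent in $\Omega$.
\end{enumerate}
\end{corollary}

Let us place these results in the literature. The closest work is \cite{KM22}, which follows the study of products in \cite{KM20} and of permutations with restricted cycle lengths in \cite{BG}. For uniform permutations of given orders, Puder and Zimhoni \cite{PZ} showed that the limit is governed by cyclic and infinite dihedral subgroups. Our two kinds of symmetries play a similar role. Closeness to the uniform law in total variation was obtained by character estimates for words of special shapes. Examples are products of two suitable conjugacy classes \cite{Ga,LS,CP} and, in uniform letters, commutators \cite{GS} and products of two disjoint words \cite{LS}. For general words, equidistribution in a weaker sense, based on the Hamming distance, is proved in \cite{AST}.

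Several of our tools are classical. The expansion of moments over graphs comes from \cite{Ni,LP,KM22}, and trees of monochromatic components are central to Male's traffic independence \cite{Ma}. The step by step exploration of a trajectory goes back to Broder and Shamir \cite{BS}. Switchings were combined with Stein's method by Johnson \cite{Jo}. The idea of identifying a law by its invariance under splitting and merging appears in \cite{DMZZ}, and we implement it with the Fourier method of \cite{DS}.

Section \ref{sec:tech} contains the technical lemmas. Theorems \ref{th:general} and \ref{th:short} are proved in Section \ref{sec:short}, and Theorem \ref{th:tv} and Corollary \ref{cor} in Section \ref{sec:tv}. Section \ref{sec:opt} shows that the two assumptions on $\eta$ cannot be weakened.

\section{Technical lemmas}\label{sec:tech}

Unless stated otherwise, the cycle types are deterministic. All our arguments are valid along any subsequence of values of $n$. Countably many convergences hold in probability if and only if every subsequence has a further subsequence along which they all hold almost surely. Hence Theorem \ref{th:general} and the implications (c)$\Rightarrow$(b) and (d)$\Rightarrow$(e) reduce to the deterministic case.

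\subsection{Patterns}

Let $g_{\bs}$ be the pattern on $\llbracket n\rrbracket=\{1,\dots,n\}$ with an edge labelled $i$ from $v$ to $\sigma_{\alpha_i}^{\beta_i}(v)$, for all $v$ and $i$. The $\ell$-cycles of $\Omega(\bs)$ correspond to the circuits of length $\ell$ contained in $g_{\bs}$. Let $\emb(\Gamma)$ be the number of injective label preserving homomorphisms from $\Gamma$ to $g_{\bs}$. Then
\begin{equation}\label{eq:fact}
\ell_1\cdots\ell_s\cdot\#\{s\text{-tuples of distinct cycles of }\Omega(\bs)\text{ of lengths }\ell_1,\dots,\ell_s\}=\sum_\Gamma\emb(\Gamma).
\end{equation}
The sum is over the finitely many isomorphism classes of patterns presented as a union of $s$ distinct numbered rooted circuits of these lengths. The identity remains true if we restrict the allowed circuits on both sides.

\begin{lemma}\label{lem:count}
Let $\Gamma,\Gamma'$ be fixed patterns. The error terms in 1 and 2 are uniform in the cycle types.
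\begin{enumerate}
\item $\E\emb(\Gamma)\le(1+O(1/n))W(\Gamma)$ and $\E\emb(\Gamma)=W(\Gamma)+O(n^{\chi(\Gamma)-1})$.
\item If $\Gamma$ is connected, then $\E\emb(\Gamma)=(1+o(1))W(\Gamma)+o(1)$.
\item If $np(B)\to\infty$ for every block of $\Gamma$, then $\E\emb(\Gamma'\sqcup\Gamma)=(1+o(1))W(\Gamma)\,\E\emb(\Gamma')$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\Gamma_j$ be the union of the blocks of colour $j$, and let $v,v_j$ be the numbers of vertices of $\Gamma,\Gamma_j$. The number $\emb(\Gamma_j)$ depends only on the cycle type of $\sigma_j$. With $(n)_v=n!/(n-v)!$, conjugation invariance gives
\[
\E\emb(\Gamma)=(n)_v\prod_j\frac{\emb(\Gamma_j)}{(n)_{v_j}} .
\]
Embed the blocks of $\Gamma_j$ one after another. The first block $B$ has exactly $np(B)$ embeddings. Each later block $B$ has between $np(B)-O(1)$ and $np(B)$ embeddings that avoid the earlier ones. This proves 1. It also proves 3, if we embed the blocks of $\Gamma'$ first.

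In 2 we have $\chi(\Gamma)\le1$. If two blocks satisfy $np(B)\le n^{1/3}$, then $W(\Gamma)\le n^{-1/3}$ and 1 applies. Otherwise we embed first the block with the smallest $p(B)$.
\end{proof}

A circuit of length $\ell$, or the corresponding cycle, is \emph{simple} if the circuit has $m\ell$ vertices. It then has $\chi=0$ and weight $\prod_i(1-\tr\sigma_{\alpha_i}^{\beta_i})^\ell=1-O(\eta)$.

\begin{lemma}\label{lem:geom}
Let $\Gamma$ be a connected union of circuits, and let $\Gamma_0$ be one of them.
\begin{enumerate}
\item If $\chi(\Gamma)=1$, then $\Gamma_0$ is a cactus, distinct blocks of $\Gamma_0$ lie in distinct blocks of $\Gamma$, and $W(\Gamma)\le W(\Gamma_0)$. Every cactus has at least two blocks made of loops, so its weight is at most $n\eta^2$.
\item If $\chi(\Gamma)\le0$, then $W(\Gamma)\le1$. If moreover $\Gamma$ is not a simple circuit, then $W(\Gamma)\le\max(1/n,\eta,\Theta^{1/m})$.
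\item For each symmetry $(\omega,h)$, there is a connected union of two distinct simple circuits of length $1$ with $\chi=0$ and weight at least $\Theta_{\omega,h}-m\eta$.
\end{enumerate}
\end{lemma}

\begin{proof}
Consecutive edges of a circuit have different colours, so each vertex lies in at least two blocks. Note also that $B\subset B'$ implies $p(B')\le p(B)$, and that a block containing a loop has $p(B)\le\eta$.

1. The natural map between the incidence graphs of $\Gamma_0$ and $\Gamma$ is locally injective. A locally injective map from a connected graph to a tree is injective, which gives the first three claims. The incidence tree of a cactus has at least two leaves, and these must be blocks with one vertex.

2. We may assume that $\chi(\Gamma)=0$ and that $\Gamma$ has no loop. The incidence graph is then connected with minimal degree at least $2$, so it is a cycle. Thus the blocks $B_s$ have two vertices each and are arranged in a ring, and every circuit goes around the ring without turning back. If every block has one edge, $\Gamma$ is a simple circuit.

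Otherwise take two edges of one block $B_0$, with labels $i,i'$. Let $\omega=1$ if they have the same direction, in which case $i\ne i'$, and let $\omega=-1$ otherwise. Orient the ring along the first edge. Following the two trails, we see that $B_s$ contains edges labelled $i+s$ and $i'+\omega s$ for every $s$. So $(\omega,i'-\omega i)$ is a symmetry, and
$p(B_s)\le\tr\big(\sigma_{\alpha_{i+s}}^{\beta_{i+s}-\omega\beta_{i'+\omega s}}\big)$.
Hence $W(\Gamma)\le\min_sp(B_s)\le\Theta^{1/m}$.

3. Take vertices $v_i$, $i\in\Z/m\Z$. Draw an edge labelled $i$ from $v_{i-1}$ to $v_i$. Between the same vertices, draw an edge labelled $\omega i+h$, in the same direction if $\omega=1$ and in the opposite one otherwise. These two edges form a block with $p(B)\ge\tr\big(\sigma_{\alpha_i}^{\beta_i-\omega\beta_{\omega i+h}}\big)-\eta$.
\end{proof}

Let $\Gamma$ be a cactus. Then $\emb(\Gamma)^2$ is the sum of $\emb(\Gamma\sqcup\Gamma)$ and of finitely many terms $\emb(\Gamma')$, where $\Gamma'$ is a connected union of two copies of $\Gamma$, possibly equal. The two lemmas give
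\begin{equation}\label{eq:second}
\E\emb(\Gamma)=(1+o(1))W(\Gamma)+o(1),\qquad \E\emb(\Gamma)^2\le(1+o(1))W(\Gamma)^2+O(1+W(\Gamma)).
\end{equation}

\subsection{Links and explorations}\label{sec:links}

This subsection is used only for Theorem \ref{th:tv}. We assume here that
\begin{equation}\label{eq:H}
\eta\le n^{-\varepsilon}\quad\text{and}\quad\Theta\to0 .
\end{equation}

For each colour $j$, take two copies $P_j,Q_j$ of $\llbracket n\rrbracket$, all these sets being disjoint. Their elements are the \emph{ports}. Fix a permutation $\bar\sigma_j$ of $Q_j$ with the required cycle type, and let $\phi=(\phi_j)$ be independent uniform bijections $\phi_j:P_j\to Q_j$. We realize $\sigma_j$ as $\phi_j^{-1}\bar\sigma_j\phi_j$. The pairs $\{v,\phi_j(v)\}$ are the \emph{links} of colour $j$. Put $M=2m$.

\begin{itemize}
\item A \emph{state} consists of a \emph{phase} $a\in\Z/M\Z$ and a port, its \emph{entry}. The entry lies in $P_{\alpha_i}$ if $a=2i-1$, and in $Q_{\alpha_i}$ if $a=2i$. The state is \emph{on} the link that contains its entry, and its \emph{exit} is the other end of that link. A link carries at most one state of each phase.
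\item Let $\kappa_{2i-1}=\bar\sigma_{\alpha_i}^{\beta_i}$, and let $\kappa_{2i}$ be the identification of $P_{\alpha_i}$ with $P_{\alpha_{i+1}}$. If the state $y$ has phase $a$ and exit $v$, let $Ty$ be the state with phase $a+1$ and entry $\kappa_a(v)$. Then $T$ permutes the $Mn$ states, and its cycles of length $M\ell$ correspond to the $\ell$-cycles of $\Omega(\bs)$. The states of a simple cycle are on distinct links.
\item The \emph{neighbours} of a port $v$ are the ports $\kappa_a^{\pm1}(v)$ that are defined. This gives a deterministic graph of bounded degree. A \emph{mirror} is a port that is its own neighbour. There are at most $m\eta n$ mirrors, and the neighbours of a mirror are mirrors.
\end{itemize}

A \emph{segment} is a sequence $y,Ty,\dots,T^sy$. We \emph{explore} a bounded number of segments by visiting their states in order and revealing their links, the entry before the exit. A step is \emph{fresh} if its link was not yet revealed. Its exit is then uniform among the unrevealed ports of the relevant set. A fresh step is an \emph{accident} if its exit is a mirror, or is within distance $2$ of a port revealed earlier. Segments can be explored backwards in the same way. This amounts to replacing $\Omega$ by $\Omega^{-1}$, which changes neither $\eta$ nor $\Theta$.

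When two consecutive steps of a segment are fresh, the exit of the first and the entry of the second form a \emph{regular pair}. A port belongs to at most one regular pair. Any other pair of revealed neighbours, possibly equal, is \emph{irregular}.

\begin{lemma}\label{lem:expl}
Consider an exploration with $N\le n/2$ steps, and let $A$ be its number of accidents.
\begin{enumerate}
\item Given the past, a step is an accident with probability $O(\eta+N/n)$. Within a segment, a fresh step that is not an accident is followed by a fresh step.
\item There are $O(1+A)$ irregular pairs. There is none if we explore one segment, its first entry is not a mirror, and $A=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
The first point follows from the definitions. For the second, consider the port $v$ of an irregular pair that is revealed last. If $v$ is revealed as an exit, that step is an accident. Suppose that $v$ is revealed as an entry, and that the previous step of the segment is fresh, with exit $v'$. The other port of the pair is not $v'$, so $v'$ is a mirror or is within distance $2$ of an earlier port. Thus that previous step is an accident. By 1, it follows that $v$ is always the exit of an accident, the entry of the first fresh step after an accident, or the entry of the first fresh step of a segment. Both claims follow.
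\end{proof}

Let $y\neq y'$ be states on one link, with phases $a,a'$, and put $\omega=(-1)^{a-a'}$. They are \emph{together for $t$ steps} if $T^sy$ and $T^{\omega s}y'$ are on a common link for all $0\le s\le t$. These two states are always distinct, since their phases differ.

\begin{lemma}\label{lem:together}
Given $a\ne a'$ and $t$, there are deterministic sets of ports $V_0,\dots,V_{t-1}$ with $\prod_s|V_s|\le n^t\Theta^{\lfloor t/M\rfloor}$ and the following property. If $y,y'$ have phases $a,a'$ and are together for $t$ steps, then the exit of $T^sy$ lies in $V_s$ for all $s<t$.
\end{lemma}

\begin{proof}
The exit $v$ of $T^sy$ must satisfy $\kappa_{a+s}(v)=\kappa_{a'+s}(v)$ if $\omega=1$, and $\kappa_{a+s}(v)=\kappa_{a'-s-1}^{-1}(v)$ if $\omega=-1$. Let $V_s$ be the set of solutions. Suppose that $M$ consecutive sets $V_s$ are nonempty. Then the colours agree over a full period, so the two phases define a symmetry $(\omega,h)$. Among these sets, those contained in some $P_j$ have $n$ elements. The others are the fixed point sets of the permutations $\bar\sigma_{\alpha_i}^{\beta_i-\omega\beta_{\omega i+h}}$. The product of the $M$ sizes is therefore $n^M\Theta_{\omega,h}$.
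\end{proof}

In a set $Z$ of states, a state is \emph{shared} if its link carries another state of $Z$. Put $R=\lceil\log^4n\rceil$.

\begin{lemma}\label{lem:global}
There is an event $\mathcal G$, whose complement has probability $O(n^{-C})$ for every $C$, on which the following holds. For every $N\le n/4$, every union $Z$ of two segments of at most $N$ steps has at most $(1+N\eta+N^2/n)\log^7n$ shared states.
\end{lemma}

\begin{proof}
We first exclude that a state $y$, on a cycle of length greater than $R$, is together with another state for $R$ steps. Fix $y$ and the other phase, and explore $R$ steps from $y$. The probability of more than $\log n$ accidents is at most $O(Rn^{-\varepsilon})^{\log n}$. If the $R$ states are distinct, at least $R/M$ steps are fresh, and they form at most $1+A$ runs. So when $A\le\log n$ there is a run of $t=\lceil\log^2n\rceil$ consecutive fresh steps. By Lemma \ref{lem:together}, the probability that the exits of such a run lie in the required sets is $O(R\,\Theta^{\lfloor t/M\rfloor})$. Both bounds are smaller than any power of $n$, so we can sum over $y$.

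Next, by the binomial tail bound and a union bound, we may assume that every exploration of two segments of at most $N\le n/4$ steps has $A\le(1+N\eta+N^2/n)\log^2n$. These two properties define $\mathcal G$.

Consider an ordered pair $(y,y')$ of distinct states of $Z$ on a common link. Replace it by $(Ty,T^\omega y')$ as long as this is again such a pair. This move is injective. It is impossible only if a state is at an end of a segment, or if the exit of $y$ has two distinct revealed neighbours and so belongs to an irregular pair. By Lemma \ref{lem:expl}, there are $O(1+A)$ such terminal pairs. If the cycle of $y$ is longer than $R$, a terminal pair is reached in fewer than $R$ moves. At most $2R$ states of $Z$ lie on shorter cycles. Hence $Z$ has $O(R(1+A))$ shared states.
\end{proof}

\section{Asymptotics of short cycles}\label{sec:short}

\begin{proof}[Proof of Theorem \ref{th:general}]
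There are countably many blocks. Passing to a subsequence, we may assume that each sequence $np(B)$ is bounded or tends to infinity. In the first case we call $B$ \emph{rare}. A circuit is \emph{rare} if it has a rare block. A rare circuit that is not a cactus has weight $O(1/n)$. So, when the weights of the cacti are bounded, (U3) is equivalent to
\begin{equation}\label{eq:rare}
W(\Gamma)\to0\quad\text{for every rare circuit }\Gamma .
\end{equation}
If the weights of the cacti are bounded and \eqref{eq:rare} holds, Lemma \ref{lem:count} gives, for all circuits $\Gamma_1,\dots,\Gamma_s$,
\begin{equation}\label{eq:disj}
\E\emb(\Gamma_1\sqcup\dots\sqcup\Gamma_s)=W(\Gamma_1)\cdots W(\Gamma_s)+o(1).
\end{equation}

\emph{Sufficiency.} By (U1), the weight of each circuit is bounded. By \eqref{eq:disj} and (U1), the vertex disjoint unions contribute $1+o(1)$ to the expectation of \eqref{eq:fact}. Let $\Gamma$ be any other term. Form $\Gamma'\subset\Gamma$ by keeping two circuits that meet, and one circuit from each of the other components. An embedding of a connected pattern is determined by the image of one vertex, so $\emb(\Gamma)\le\emb(\Gamma')$. By (U2), $W(\Gamma')\to0$. Thus all joint factorial moments of the cycle counts converge to those of $(\xi_\ell)$, and convergence in law follows.

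\emph{Necessity.} If the weight of a cactus $\Gamma$ tended to infinity along a subsequence, then $\emb(\Gamma)\to\infty$ in probability by \eqref{eq:second}, which contradicts tightness. So these weights are bounded. By Lemma \ref{lem:geom}, the same is true for all unions of circuits. All moments of the cycle counts are therefore bounded, and they converge to those of $(\xi_\ell)$.

We next show that $W(\Gamma)\to0$ if $\Gamma$ is a connected union of circuits that has a rare block $B$ and contains a circuit $\Gamma_0$ which is not rare. If $\chi(\Gamma)\le0$, then $W(\Gamma)\le p(B)\to0$. If $\chi(\Gamma)=1$, then $B$ contains at most one block $B_0$ of $\Gamma_0$, by Lemma \ref{lem:geom}. Hence $W(\Gamma)\le W(\Gamma_0)p(B)/p(B_0)\to0$, where $p(B_0)$ is replaced by $1$ if there is no such block.

Fix $\ell$ and write $\#_\ell\Omega(\bs)=X'+X''$, where $X'$ counts the cycles with a rare circuit. Expand a mixed factorial moment of $(X',X'')$ by \eqref{eq:fact}. By the previous paragraph, we may keep only the terms $\Gamma'\sqcup\Gamma''$ in which $\Gamma'$ is the union of the rare circuits and $\Gamma''$ has no rare block. By Lemma \ref{lem:count}.3, the mixed moment then factorizes up to $o(1)$.

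The variable $X'$ is bounded by a constant. Indeed, the copies in $g_{\bs}$ of the relevant rare blocks cover boundedly many vertices, and each vertex lies on at most $m$ circuits. Let $(Y',Y'')$ be a subsequential limit of $(X',X'')$. The sum $Y'+Y''$ is Poisson, so the pair has all exponential moments. Its mixed moments factorize, so $Y'$ and $Y''$ are independent. Hence
\[
\E z^{Y'}\;\E z^{Y''}=e^{(z-1)/\ell}\qquad\text{for all }z\in\mathbb C .
\]
The first factor is a polynomial with no zero, so $Y'=0$. Thus $\E X'\to0$, and Lemma \ref{lem:count}.2 gives \eqref{eq:rare}, that is, (U3).

Now \eqref{eq:fact} with $s=1$ and \eqref{eq:disj} give (U1). For $s=2$, the expectation of \eqref{eq:fact} tends to $1$, and so does the contribution of the disjoint unions. The connected terms must tend to $0$, and Lemma \ref{lem:count}.2 gives (U2).
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:short}]
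Here the cycle types are random. Assume (c). By Lemma \ref{lem:geom}, the weight of a simple circuit tends to $1$, and that of any other connected union of circuits tends to $0$. Since $\mathcal R_\ell$ contains exactly one simple circuit, (U1)--(U3) hold. This gives (b), which implies (a). If the weights of the cacti are bounded in every $L^p$, then so are the cycle counts, by \eqref{eq:fact}, Lemmas \ref{lem:count} and \ref{lem:geom}, and H\"older's inequality. The moments then converge.

Assume (a). For $q\ge1$, put
\[
F_q=\#_1\big(w(\bs)^q\big)=\sum_{\ell\mid dq}\ell\,\#_\ell\Omega(\bs),\qquad F_q^\infty=\sum_{\ell\mid dq}\ell\,\xi_\ell .
\]
Then $F_q$ converges in law to $F_q^\infty$. Let $F_q'\le F_q$ be the contribution of the simple cycles. By Lemma \ref{lem:geom}, a union of simple circuits has weight at most $1$, so all moments of $F_q'$ are bounded. Since $\E\eta\to0$, Lemma \ref{lem:count}.1 gives $\E F_q'\to\E F_q^\infty$. In any subsequential limit of $(F_q',F_q)$, the two coordinates are therefore ordered and have the same mean. It follows that $\PP(F_q\ne F_q')\to0$.

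In particular $\PP(\emb(\Gamma)>0)\to0$ for every cactus $\Gamma$. Fix $x>0$. By \eqref{eq:second} and the Cauchy--Schwarz inequality, the conditional probability that $\emb(\Gamma)>0$ is bounded away from $0$ on $\{W(\Gamma)\ge x\}$, for large $n$. Hence $W(\Gamma)\to0$ in probability.

Finally, $F_1'$ converges in law to $F_1^\infty$ and has bounded moments, so $\E(F_1')^2\to\E(F_1^\infty)^2$. Expand $(F_1')^2$ by \eqref{eq:fact}. The single circuits and the disjoint pairs already contribute $\E(F_1^\infty)^2+o(1)$. The pattern of Lemma \ref{lem:geom}.3 adds at least $\E\Theta_{\omega,h}-o(1)$, and all terms are nonnegative. So $\E\Theta\to0$, and (c) holds.
\end{proof}

\section{Proof of Theorem \ref{th:tv} and Corollary \ref{cor}}\label{sec:tv}

The main task is to prove (d)$\Rightarrow$(e), and it suffices to do so for $d=1$. We work in the setting of Section \ref{sec:links}, under \eqref{eq:H}. Write $X_\ell=\#_\ell\Omega(\bs)$ and $X_*=\sum_\ell X_\ell$. Let
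\[
0<\delta\le\delta_0:=\min\big(\varepsilon,1/(4M)\big),\qquad L=\lfloor n^{1-\delta}\rfloor,\qquad \ell_1=\log^9n,
\]
where $\delta$ is fixed but arbitrary in this range.

The proof has two parts. We show that $(X_\ell)_{\ell\le L}$ is close to $(\xi_\ell)_{\ell\le L}$. We then show that the law of $\Omega(\bs)$ is almost invariant under multiplication by random transpositions, which mix the longer cycles.

Both parts use the same operation. Let $\mathcal E$ be the set of the $n$ links of colour $\alpha_1$. The states on $e\in\mathcal E$ are denoted by $e^1,\dots,e^r$, with phases $a_1,\dots,a_r$. The number $r$ is twice the number of syllables of $x_{\alpha_1}$, so it is even. \emph{Switching} two distinct links $e,f\in\mathcal E$ means exchanging their ends in $Q_{\alpha_1}$. This replaces $T$ by
\begin{equation}\label{eq:switch}
T\circ(e^1\,f^1)\cdots(e^r\,f^r).
\end{equation}

\subsection{The first moment}

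\begin{lemma}\label{lem:first}
There is $\ell_0=\ell_0(\Omega,\varepsilon)$ such that, if $W(\Gamma)\to0$ for all cacti of length at most $\ell_0$, then
\[
\sum_{\ell\le2L}\big(\E X_\ell-1/\ell\big)_+\to0 .
\]
\end{lemma}

\begin{proof}
Call a state \emph{single} if no other state of its cycle is on its link. Explore $M\ell$ steps from a fixed state $y$. If $y$ is on a cycle of length $M\ell$ and $T^{-1}y$ is single, then the last step is fresh and has a prescribed exit. Given the past, this has probability at most $1/(n-M\ell)$. So the expected number of single states on cycles of length $M\ell$ is at most $Mn/(n-M\ell)$.

Let $\ell_1<\ell\le2L$. On $\mathcal G$, a proportion $1-O(\log^{-2}n)$ of the states of such a cycle is single. Hence $\E X_\ell\le(1+O(\log^{-2}n))/\ell$, and these lengths contribute $O(1/\log n)$.

Let $\ell\le\ell_1$. The expected number of cycles of length $M\ell$ with only single states is at most $1/\ell+O(1/n)$. If a cycle has both a single and a shared state, the exploration above meets an accident before its last step. The expected number of such cycles is at most $n^{-\varepsilon+o(1)}$. It remains to show that the expected total number of \emph{doubled} cycles, those with no single state, is $o(1)$ in the range $\ell\le\ell_1$.

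An exploration of $M\ell_1$ steps has more than $3/\varepsilon$ accidents with probability $O(n^{-2})$. So we only consider cycles whose exploration, from a chosen starting state, has at most $3/\varepsilon$ accidents. By Lemma \ref{lem:expl}, the fresh steps can then be split into at most $J=J(\Omega,\varepsilon)$ runs of consecutive steps, such that the ports of the regular pairs inside each run belong to no irregular pair. Call these runs \emph{corridors}. A passage of the cycle through one link of a corridor extends to a passage through the whole corridor, in one of the two directions.

Let $e_0,\dots,e_u$ be the links of a corridor, and let $q=\lfloor u/M\rfloor$. Replace $e_0,\dots,e_{qM}$ by one link, which joins the entry of the fresh step on $e_0$ to the exit of the fresh step on $e_{qM}$. Every passage has the same phase on $e_0$ and on $e_{qM}$. So, after doing this in each corridor, we obtain a set of at most $\ell_0:=JM$ compatible links which, when present, carries a doubled cycle. This cycle has at most $M\ell_0$ states.

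Conversely, fix the shortened cycle and the numbers $q_1,\dots,q_J$. To recover the original cycle, we choose for each corridor the link to be expanded and the phases of two passages, in $O(1)$ ways. We then choose the exits on $e_0,\dots,e_{qM-1}$, which determine the following entries. By Lemma \ref{lem:together}, there are at most $n^{qM}\Theta^q$ choices. A given set of $N\le M\ell_1$ compatible links is present with probability $(1+o(1))n^{-N}$. The expected number of cycles under consideration is therefore at most
\[
O(1)\sum_{q_1,\dots,q_J\ge0}\Theta^{q_1+\dots+q_J}\ \E\#\{\text{doubled cycles with at most }M\ell_0\text{ states}\}.
\]
Doubled cycles are not simple, so the last expectation tends to $0$ by Lemmas \ref{lem:count} and \ref{lem:geom}.
\end{proof}

From now on we assume (d) with this $\ell_0$. At most $n/L$ cycles of $\Omega(\bs)$ are longer than $L$. Since $\delta$ is arbitrary, Lemma \ref{lem:first} gives
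\begin{equation}\label{eq:total}
\E X_*\le n^{o(1)}.
\end{equation}

A link is \emph{bad} if it carries states $y,y'$, possibly equal, with $y'=T^sy$ for some $1\le s\le2ML$. For $t\in\Z$, a state $y$ is \emph{$t$-caught} if the link of $T^ty$ carries a state $T^sy'$, where $|s|\le ML$ and $y'\ne y$ is on the link of $y$.

\begin{lemma}\label{lem:bad}
The expected number of bad links is at most $n^{1-\delta+o(1)}$. Uniformly in $1\le|t|\le\log^{10}n$, a uniformly chosen state is $t$-caught with probability at most $O(\Theta^{\lfloor|t|/M\rfloor})+n^{-\delta+o(1)}$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:first}, the cycles of $T$ of length at most $2ML$ contain $O(L)$ states on average. The other cycles can be covered by $O(n/L)$ segments of $4ML$ steps, so that any two states at distance at most $2ML$ lie in one segment. Lemma \ref{lem:global} now gives the first claim.

For the second, we may assume $t>0$ by reversing time. Explore $Z=(y,\dots,T^ty)$. Outside an event of probability $n^{-\varepsilon+o(1)}$, all steps are fresh and there is no irregular pair. Fix the phase of $y'$ and a direction of time, and follow $y'$ for $ML$ steps. Suppose that this walk reaches the link of $T^ty$.

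If it does so without leaving the links of $Z$, it follows the regular pairs, so $y$ and $y'$ are together for $t$ steps. This has probability $O(\Theta^{\lfloor t/M\rfloor})$ by Lemma \ref{lem:together}. Otherwise the walk crosses a link $e$ outside $Z$ and arrives at a neighbour of a port of $Z$. The probability that some fresh step does this is $O(tL/n)$. If the step is not fresh, the walk has crossed $e$ before, so $e$ is bad. A given link has a port that neighbours a port of $Z$ for only $O(t)$ choices of $y$. By the first claim, this last case has probability at most $n^{-\delta+o(1)}$.
\end{proof}

\subsection{Cycles of length at most $L$}

\begin{proposition}\label{prop:poisson}
The total variation distance between $(X_\ell)_{\ell\le L}$ and $(\xi_\ell)_{\ell\le L}$ tends to $0$.
\end{proposition}

\begin{proof}
Fix $\ell\le L$. Let $y$ be a uniform state of phase $a_1$, let $z=T^{M\ell}y$, and let $e,f$ be the links of $y,z$. We speak of a \emph{success} if neither $e$ nor $f$ is bad, and if no state $y'\neq y$ on $e$ has $T^sy'$ on $f$ for some $|s|\le M\ell$. Let $\epsilon_\ell$ be the probability of failure. We claim that
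\begin{equation}\label{eq:eps}
\sum_{\ell\le L}\epsilon_\ell/\ell\to0 .
\end{equation}
By Lemma \ref{lem:bad}, bad links contribute $n^{-\delta+o(1)}$, and the lengths $\ell\le\ell_1$ contribute $O(\Theta)+n^{-\delta+o(1)}$. Consider a dyadic range $H/2<\ell\le H$, with $\ell_1\le H\le L$. If $e$ is not bad, the states $T^sy$ with $0\le s\le MH$ are distinct, and they differ from the states $T^sy'$ with $|s|\le MH$. By Lemma \ref{lem:global}, on $\mathcal G$ the last condition for success then fails for $O(H\log^{-2}n)$ values of $\ell$ in the range. There are $O(\log n)$ ranges, so \eqref{eq:eps} holds.

In case of success, $e\ne f$, and the $2r$ states on $e$ and $f$ cut their cycles into arcs. The arc from $y$ to $z$ has length $M\ell$, and all the others are longer. By \eqref{eq:switch}, switching $e$ and $f$ closes the first arc into a cycle through $z$. It neither creates nor destroys any other cycle of length at most $M\ell$. So $X=(X_1,\dots,X_\ell)$ increases by $\mathbf u=(0,\dots,0,1)$. Moreover $(\phi,y)$ can be recovered from the new bijections together with $(y,z)$. Given the new bijections, there are at most $n$ choices for $y$ and $\ell X_\ell$ choices for $z$. Hence, for every function $0\le g\le1$,
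\[
\E\big[\ell X_\ell\,g(X-\mathbf u)\big]\ge\E g(X)-\epsilon_\ell .
\]
Apply this to $1-g$ as well, and then to the positive and negative parts of a function with $|g|\le1$. For such a function we obtain
\begin{equation}\label{eq:stein}
\Big|\frac1\ell\E g(X)-\E\big[X_\ell\,g(X-\mathbf u)\big]\Big|\le\frac{2\epsilon_\ell}\ell+2\Big(\E X_\ell-\frac1\ell\Big)_+ .
\end{equation}

For every $S\subset\mathbb N$, the Stein equation $\frac1\ell\psi(j+1)-j\psi(j)=\mathbf 1_S(j)-\PP(\xi_\ell\in S)$ has a solution with $|\psi|\le1$ \cite[Lemma 1.1.1]{BHJ}. Let $S$ depend on $(X_1,\dots,X_{\ell-1})$, and take $g(X)=\psi(X_\ell+1)$. We find that the right side of \eqref{eq:stein} bounds the total variation distance between $X$ and $(X_1,\dots,X_{\ell-1},\xi_\ell)$, with $\xi_\ell$ independent of $\phi$. It remains to sum over $\ell$, using \eqref{eq:eps} and Lemma \ref{lem:first}.
\end{proof}

\subsection{Positions of the states of a link}

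We now show that the $r$ states of a uniform link have almost independent positions along the cycles of $T$. An \emph{$i$-wave} is a function $f$ on the states of phase $a_i$ of the following form. For some complex $\theta$ with $|\theta|=1$ and some distinct states $T^{Mt}y$, $0\le t<\Lambda$, we have $f(T^{Mt}y)=\theta^t$, and $f$ vanishes elsewhere. Put
\[
\Delta=\sup\Big|\frac1n\sum_{e\in\mathcal E}\prod_{i=1}^rf_i(e^i)-\prod_{i=1}^r\frac1n\sum_{e\in\mathcal E}f_i(e^i)\Big|,
\]
where each $f_i$ ranges over the $i$-waves.

\begin{proposition}\label{prop:equi}
We have $\E\Delta\le n^{-\delta+o(1)}$.
\end{proposition}

\begin{proof}
Let $\varrho=L/n$. Let $u_1,\dots,u_r$ be independent uniform states of phases $a_1,\dots,a_r$, independent of $\phi$. For $\theta_1,\dots,\theta_r$ of modulus $1$, put
\[
g_i(e)=\sum_{0\le t<L}\theta_i^t\,\mathbf 1\{T^{Mt}u_i=e^i\},\qquad D_i=\frac1n\sum_{0\le t<L}\theta_i^t,\qquad S_q=\sum_{e\in\mathcal E}\prod_{i\le q}g_i(e).
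\]
Let $\bar g_i$ be the function $g_i$ for $\theta_i=1$. Given $\phi$, the variables $\bar g_1(e),\dots,\bar g_r(e)$ are independent with mean $\varrho$. We claim that, for $2\le q\le r$,
\begin{equation}\label{eq:claim}
\E\sup_\theta|S_q-D_qS_{q-1}|\le n^{1+o(1)}\varrho^{q+1}.
\end{equation}
Call an error \emph{negligible} if it obeys this bound, and put $G=\prod_{i<q}g_i$ and $\bar G=\prod_{i<q}\bar g_i$.

\emph{Step 1: the first $q-1$ segments.} Explore the segments of $ML$ steps from $u_1,\dots,u_{q-1}$. Let $\mathcal A$ be the set of $e$ such that $\bar G(e)=1$ and the link of $T^{-\tau}e^q$ is unrevealed for some $1\le\tau\le R$. For $e\in\mathcal A$, let $\tau(e)$ be the least such $\tau$, and let $v(e)$ be the exit of $T^{-\tau(e)}e^q$. These data are determined by the exploration so far.

Call $e\in\mathcal E$ \emph{good} if none of the links of $T^{-s}e^q$, $0\le s\le R$, is bad, and $e^q$ is not $(-R)$-caught. This depends only on $\phi$. By Lemma \ref{lem:bad}, at most $n^{1+o(1)}\varrho$ links are not good, on average. Every good $e$ with $\bar G(e)\neq0$ belongs to $\mathcal A$, because the explored states are then of the form $T^se^i$ with $i<q$ and $|s|\le ML$.

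\emph{Step 2: a martingale.} Now explore the segment of $ML$ steps from $u_q$, numbering its steps from $0$. Put
\[
S'=\sum_{e\in\mathcal A}G(e)\sum_{R\le t<L}\theta_q^t\,\mathbf 1\{\text{step }Mt-\tau(e)\text{ is fresh, with exit }v(e)\}.
\]
The event in the indicator implies $T^{Mt}u_q=e^q$. The converse holds if $e$ is good, since the link of $v(e)$ is not revealed in Step 1 and is not bad. So $S_q-S'$ contains only terms with $t<R$ or with $e$ not good. It is negligible, because $R/n\le\varrho^2$.

Let $S''$ be obtained from $S'$ by replacing each indicator by its conditional probability just before the step concerned. Then $S'-S''$ is a sum of $ML$ martingale increments. For a given step and a given exit, $e$ is determined by $\tau(e)$, so the increments are bounded by $2R$. Azuma's inequality and a net of polynomial size for $\theta$ give $\E\sup_\theta|S'-S''|\le n^{1/2+o(1)}$. This is negligible, because $(q+1)\delta\le1/2$.

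\emph{Step 3: the compensator.} Each conditional probability in $S''$ equals $1/(n-O(L))$, unless the step is not fresh or $v(e)$ is already revealed, in which case it vanishes. Let $N'$ be the number of steps of the last segment that are not fresh. For $e\in\mathcal A$, the coefficient of $G(e)$ in $S''$ differs from $D_q$ by at most
\[
R/n+O(\varrho^2)+N'/n+\varrho\,\mathbf 1\{\text{the last segment crosses the link of }v(e)\}.
\]
Given $\phi,u_1,\dots,u_{q-1}$, each state of the last segment is uniform in its phase. A step that is not fresh is on a bad link, or on one of the $O(L)$ links revealed in Step 1. So the conditional expectation of this bound is $O(\varrho^2+\varrho b/n)$, where $b$ is the number of bad links. Also $\E[\sum_e\bar G(e)\mid\phi]=n\varrho^{q-1}$. Finally, the links outside $\mathcal A$ that contribute to $D_qS_{q-1}$ are not good, and $|D_q|\le\varrho$. Hence $S''-D_qS_{q-1}$ is negligible, and \eqref{eq:claim} is proved.

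\emph{Step 4: waves.} Since $S_1=nD_1$ and $|D_i|\le\varrho$, we obtain
\[
\E\sup_\theta|S_r-nD_1\cdots D_r|\le n^{1+o(1)}\varrho^{r+1}.
\]
Let $f_i$ be an $i$-wave with parameter $\theta_i$, and put $\tilde f_i(y)=L^{-1}\sum_{0\le t<L}\theta_i^tf_i(T^{-Mt}y)$. Then $|\tilde f_i|\le1$, and $\tilde f_i=f_i$ outside a set of at most $2L$ states. Summing over all values of $u_1,\dots,u_r$, we have
\[
\frac1{nL^r}\sum_{u_1,\dots,u_r}(S_r-nD_1\cdots D_r)\prod_if_i(u_i)=\frac1n\sum_e\prod_i\tilde f_i(e^i)-\prod_i\frac1n\sum_e\tilde f_i(e^i).
\]
Hence $\Delta\le O(\varrho)+n^{-1}\varrho^{-r}\,\E[\sup_\theta|S_r-nD_1\cdots D_r|\mid\phi]$, and the result follows.
\end{proof}

\subsection{Invariance under random transpositions}

Let $\mu$ be the law of $\Omega(\bs)$, and let $\mathsf Q$ be the uniform law on the transpositions of $\mathfrak S_n$.

\begin{proposition}\label{prop:inv}
There is $\gamma_0>0$ such that $\dtv(\mu,\mu*\mathsf Q^{*r})\le n^{-\gamma_0}$ for large $n$.
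\end{proposition}

\begin{proof}
Both laws are conjugation invariant, so it is enough to compare cycle types. Take $\delta=\delta_0$ and
\[
\gamma=\delta/(12r),\qquad K=\lceil n^\gamma\rceil,\qquad\Lambda=\lceil n^{1-3\gamma}\rceil,\qquad\zeta=n^{-\delta/4}.
\]
A \emph{mark} is a tuple $y=(y^1,\dots,y^r)$ of states of phases $a_1,\dots,a_r$. Given $\phi$, we draw independent marks $y_1,\dots,y_{2K}$ and set
\[
\tilde T=T\circ\pi_1\circ\dots\circ\pi_K,\qquad\pi_j=\prod_{i=1}^r(y_{2j-1}^i\ y_{2j}^i).
\]
In experiment I, each mark is $(e^1,\dots,e^r)$ for a uniform $e\in\mathcal E$. In experiment II, the last two marks are instead uniform among all $n^r$ marks.

Switching uniformly chosen distinct links preserves the law of $\phi$. So in experiment I, given that the links are distinct, $\tilde T$ has the law of $T$. In experiment II, the factor $\pi_K$ multiplies the return map to a fixed phase by $r$ independent uniform transpositions, except with probability $O(1/n)$. Thus, up to errors $O(K^2/n)$, the cycle lengths of $\tilde T$ divided by $M$ follow the cycle type of $\mu$ in experiment I, and that of $\mu*\mathsf Q^{*r}$ in experiment II. We compare the two experiments given $\phi$. By Proposition \ref{prop:equi}, we may assume $\Delta\le n^{-\delta/2}$, at a cost of $n^{-\delta/2+o(1)}$.

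\emph{Step 1: boxes.} On each cycle of $T$ and for each $i$, cut the states of phase $a_i$ into \emph{cells} of $\Lambda$ successive states, leaving fewer than $\Lambda$ states aside. A \emph{box} is a product of $r$ cells, one for each $i$. A mark $y_j$ in a box has a position $Y_j\in\{0,\dots,\Lambda-1\}^r$. Let $U$ be the uniform law on this set.

We have $\Delta\le\zeta(\Lambda/n)^r$. So a mark of either kind falls in a given box with probability $(\Lambda/n)^r$, up to a relative error of at most $\zeta$. Given the box, the characteristic function of its position is uniformly within $3\zeta$ of $\hat U$. In particular, the laws of the sequences of boxes in the two experiments differ by $O(\zeta)$, if ``no box'' is counted as one more value.

The \emph{span} of a cell is the arc of $T$ from its first state to its last. Call the sequence of boxes \emph{separated} if every mark lies in a box and the $2Kr$ spans are disjoint. Each span meets $O(1)$ other spans. So separation fails with probability $O(KX_*\Lambda/n+K^2\Lambda/n)$. By \eqref{eq:total}, this has expectation at most $n^{-\gamma+o(1)}$.

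\emph{Step 2: the lengths are affine in the positions.} Fix a separated sequence of boxes. The marked states cut their cycles into arcs, which $\tilde T$ glues into some number $q$ of cycles. The other cycles are unchanged. The order of the marked states, and hence the gluing, depends only on the boxes. Moving a marked state one position forward adds $M$ states to the arc that ends there, and removes $M$ states from the arc that starts there. So the vector of the $q$ lengths, divided by $M$, has the form
\[
\lambda_0+\sum_{j=1}^{2K}\mathsf A_jY_j .
\]
Here $\lambda_0$ and the $q\times r$ matrices $\mathsf A_j$ depend only on the boxes. Each column of $\mathsf A_j$ is a difference of two basis vectors, so there are at most $q^{2r}$ possible matrices. Group the indices $j$ into classes according to $\mathsf A_j$.

Fix an integer $D\ge2$ with $\zeta^{D-1}\le n^{-r}$, and consider experiment I. By \eqref{eq:total} applied to $\tilde T$, the event that the boxes are separated and $q>K^{1/(4r)}$ has probability at most $n^{-\gamma/(4r)+o(1)}$, on average over $\phi$. If $q\le K^{1/(4r)}$, at most $D\sqrt K$ indices lie in classes of size less than $D$. All indices play the same role in experiment I. So, outside a further event of probability $O(K^{-1/2})$, each of the indices $2K-1$ and $2K$ lies in a class of size at least $D$.

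\emph{Step 3: smoothing.} In this situation, cover these two indices by one set, or two disjoint sets, of $D$ indices, each set lying in one class. The lengths depend on the positions indexed by such a set only through their sum. In either experiment, let $P$ be the conditional law of this sum. Then
\[
|\hat P-\hat U^D|\le(|\hat U|+3\zeta)^D-|\hat U|^D=O(\zeta|\hat U|+\zeta^D).
\]
Both $P$ and $U^{*D}$ are supported in $[0,D\Lambda)^r$, and $\|\hat U\|_2=\Lambda^{-r/2}$. The Cauchy--Schwarz inequality and Parseval's identity give
\[
\|P-U^{*D}\|_1\le(D\Lambda)^{r/2}\|\hat P-\hat U^D\|_2=O(\zeta+\Lambda^{r/2}\zeta^D)=O(\zeta).
\]
Given the boxes, the positions are independent, and those with other indices have the same laws in both experiments. So the conditional laws of the cycle type of $\tilde T$ differ by $O(\zeta)$. All the errors above are bounded by negative powers of $n$, which proves the proposition.
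\end{proof}

\subsection{Conclusion}

\begin{proof}[Proof of Theorem \ref{th:tv}]
Theorem \ref{th:AT} also holds for the uniform law on either coset of the alternating group. Indeed, multiplication by a uniform transposition exchanges these two laws, and it changes the counts of cycles of length at most $L$ with probability $O(L/n)$. In particular (e) implies (a). By Theorem \ref{th:short}, (a) implies (c), and hence (d).

Assume (d), with deterministic cycle types, and let $\mu^*$ be the law of $\rho_n^*$. Take $\delta=\min(\delta_0,\gamma_0/4)$ and $t=r\lceil n^{3\delta}\rceil$. Iterating Proposition \ref{prop:inv} gives $\dtv(\mu,\mu*\mathsf Q^{*t})\to0$. Since $t$ is even, $\mu^**\mathsf Q^{*t}=\mu^*$.

By Proposition \ref{prop:poisson} and \eqref{eq:total}, we can couple the cycle types $\lambda$ under $\mu$ and $\lambda'$ under $\mu^*$ so that the following holds with probability tending to $1$. They have the same sign, the same parts of size at most $L$, and at most $n^\delta$ parts each. Let $U_\lambda$ be the uniform law on the class $\lambda$. It suffices to show that $\dtv(U_\lambda*\mathsf Q^{*t},U_{\lambda'}*\mathsf Q^{*t})\to0$, uniformly over such pairs.

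Let $\ch_\nu$ be the irreducible character of $\mathfrak S_n$ indexed by the partition $\nu$, and let $\nu'$ be the conjugate partition. As in \cite{DS}, the Cauchy--Schwarz inequality, the orthogonality of characters and Frobenius' formula for a transposition give
\[
4\,\dtv(U_\lambda*\mathsf Q^{*t},U_{\lambda'}*\mathsf Q^{*t})^2\le\sum_\nu\big(\ch_\nu(\lambda)-\ch_\nu(\lambda')\big)^2s_\nu^{2t},\qquad
s_\nu=\frac{\sum_i\binom{\nu_i}2-\sum_i\binom{\nu'_i}2}{\binom n2}.
\]
If $\nu_1\ge n-L$, Young's rule expresses $\ch_\nu$ as a linear combination of permutation characters on tabloids whose first row has length at least $n-L$. These depend only on the cycles of length at most $L$, so the term vanishes. Since the signs agree, it also vanishes if $\nu_1'\ge n-L$. For the other $\nu$, we have $|s_\nu|\le(\max(\nu_1,\nu_1')-1)/(n-1)\le1-L/n$. Moreover $\sum_\nu\ch_\nu(\lambda)^2$ is the order of the centralizer, which is at most $n^{n^\delta}$, and likewise for $\lambda'$. The sum is therefore at most $4n^{n^\delta}e^{-2tL/n}$. This tends to $0$, because $tL/n\ge n^{2\delta}$. Hence $\dtv(\mu,\mu^*)\to0$, and (e) follows by taking $d$-th powers.
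\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
For every symmetry, some exponent $\beta_i-\omega\beta_{\omega i+h}$ is nonzero. If $\omega=1$, this holds because $\Omega$ is not a power. If $\omega=-1$, the map $i\mapsto h-i$ fixes an index or exchanges two consecutive indices. The second case is excluded by the colours, and a fixed index gives the exponent $2\beta_i$.

1. A divisor of a nonzero $\beta\pm\beta'$ equals $|\beta|+|\beta'|$ or is at most $\max(|\beta|,|\beta'|)$. So the assumptions of Theorem \ref{th:KM} give $\Theta\to0$. They also give $n\eta^2\to0$, which bounds the weight of every cactus by Lemma \ref{lem:geom}. Theorem \ref{th:tv} applies. In the same way, Theorem \ref{th:short} recovers the convergence of moments in Theorem \ref{th:KM}.

2. Write $t=t(\Omega)$. The assumption gives $\eta=o(n^{-1/t})$ and $\Theta\to0$. It also gives $p(B)=o(n^{-1/t})$ whenever $\mathcal C(B)$ is finite, so the weight of every cactus tends to $0$. Conversely, take a cactus that realizes $t$, and let $c_0$ bound the elements of its finite sets $\mathcal C(B)$. Let each $\sigma_j$ have $\lfloor n^{1-1/t}\rfloor$ cycles of each length $c\le c_0$, and one more cycle containing the remaining points. Then $\eta\to0$ and the weight of this cactus is bounded away from $0$. So (a) fails, by Theorem \ref{th:short}.

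3. A block made of loops has a finite set $\mathcal C(B)$ containing $1$. So Lemma \ref{lem:geom} gives $t\ge2$, and the circuit with one vertex gives $t\le k$. In a cactus, when the trail leaves a block at a vertex, it next enters that block at the same vertex. So the edges of a block $B$ form a closed trail, and the sum of their exponents is divisible by every $c\in\mathcal C(B)$. This sum vanishes if $\mathcal C(B)$ is infinite. Hence each letter with nonzero total exponent has a block with finite $\mathcal C(B)$.
\end{proof}

\section{Discussion about optimality}\label{sec:opt}

\subsection{Some explicit words}

For the commutator, there are three symmetries and
\[
\Theta=(\tr\sigma_1^2)^2+(\tr\sigma_2^2)^2+(\tr\sigma_1^2)^2(\tr\sigma_2^2)^2 .
\]
Assume that $\eta\to0$. The cactus \eqref{eq:comm} and its analogue with the letters exchanged force $n\eta^2\to0$, and this controls all other cacti. So universality holds if and only if $\#_1\sigma_j=o(\sqrt n)$ and $\#_2\sigma_j=o(n)$ in probability, for $j=1$ and for $j=2$. This sharpens the discussion in \cite{KM22}, where both permutations violate a condition at the same time.

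The table below treats the three words for which \cite{KM22} reports that its assumptions are not optimal. The last column is the threshold $n^{1-1/t(\Omega)}$ of Corollary \ref{cor}.

\begin{center}
\begin{tabular}{|l|c|c|}
\hline
$\Omega$ & $\Theta$ & Threshold\\ \hline
$x_1x_2^3$ & $\tr(\sigma_1^2)\tr(\sigma_2^6)$ & $n^{1/2}$\\ \hline
$x_3x_1x_3^{-1}x_2$ & $\tr(\sigma_1^2)\tr(\sigma_2^2)$ & $n^{1/2}$\\ \hline
$x_1x_2x_3$ & $0$ & $n^{2/3}$\\ \hline
\end{tabular}
\end{center}

\subsection{The assumptions on $\eta$}

All the examples below use $w=\Omega=x_2x_1$. Every cactus then has a block of colour $2$ with finite $\mathcal C(B)$. So (c) holds whenever the length of the shortest cycle of $\sigma_2$ tends to infinity.

\begin{itemize}
\item \emph{Theorem \ref{th:short} needs $\eta\to0$, in both directions.} Let $\sigma_1$ have $\lfloor xn\rfloor$ fixed points, where $0<x<1$. If $\sigma_2$ is uniform and independent of $\sigma_1$, then (a) holds. But the cactus with one vertex has weight $\tr(\sigma_1)\,\#_1\sigma_2$, so (c) fails. Condition (U3) fails too, which is why Theorem \ref{th:general} is stated conditionally on the cycle types. If instead $\sigma_2$ is a uniform $n$-cycle, then (c) holds. But $\E\#_1(\sigma_2\sigma_1)=(n-\#_1\sigma_1)/(n-1)\to1-x$, so (a) fails by Fatou's lemma.

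\item \emph{Theorem \ref{th:tv} needs a polynomial bound.} Let $f_n$ be any integers with $f_n=o(n)$ and $f_n=n^{1-o(1)}$. Choose $c_n\to\infty$ so slowly that $c_n\le\log n$ and $(f_n/n)^{c_n}\ge n^{-1/2}$. Let $\sigma_1$ have $f_n$ fixed points. Let $\sigma_2$ have $\lfloor n/(2c_n)\rfloor$ cycles of length $c_n$ and one other cycle. Then $\eta=f_n/n\to0$ and (c) holds, so (a) holds. Consider the $c_n$-cycles of $\sigma_2$ that consist of fixed points of $\sigma_1$. Their number is a sum of negatively correlated indicators, and its mean tends to infinity. So $\sigma_2\sigma_1$ has a cycle of length $c_n$ with probability tending to $1$. For $\rho_n^*$, this probability is at most $2/c_n$. The distance in (e) therefore tends to $1$.
\end{itemize}

When $\eta=n^{-o(1)}$, Theorems \ref{th:general} and \ref{th:short} still settle the question of the short cycles. The last example shows that a criterion for (e) in this range must involve cacti of unbounded length, and we do not give one here.

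\end{document}
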